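# Run-and-tumble particle with diffusion: effective walls and a uniform zero-diffusion limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-diffusion limit of a run-and-tumble particle (RTP) at a wall is singular. Two boundary conditions for diffusivity $D>0$ are known to reduce to non-sticky and sticky walls, and convergence rates are known for a no-flux wall. Here we treat the whole class of walls that act through the boundary local time, including reorienting walls and arbitrary absorption thresholds. For each wall we construct an explicit non-diffusing particle and couple it to the diffusing one. The two have identical encounter histories except with probability $O(D)$, and their paths then differ by $O(\sqrt D)$. Laplace-transformed first passage time densities differ by $O(D)$. For smooth initial data, so do the probability densities in $L^1$, once the boundary layer is included. The exponents are optimal and the constants do not depend on the wall, which may therefore vary arbitrarily with $D$. We use this uniformity to find all limits of Robin boundary conditions for the two-state RTP with tumbling rate $\alpha$. They are exactly the walls that hold the particle for an exponential time of mean $\tau$ and then release it with probability $z$, where $0\le\alpha\tau/2\le z\le1$.

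## 1. Introduction

A wall acts on a diffusing particle through the boundary local time $\ell(t)$. This functional supplies the reflection term in the stochastic differential equation (SDE), and in encounter-based models it triggers absorption when it crosses a random threshold [11]. A run-and-tumble particle (RTP) with velocities $\pm v$ and no diffusion meets a wall differently. A non-sticky wall reflects or absorbs it at once [2, 7]. A sticky wall holds it in a bound state of probability $Q(t)$, with

$$
vp_+(0,t)=\gamma Q(t),\qquad \frac{dQ}{dt}=vp_-(0,t)-(\gamma+\mu)Q(t). \tag{1.1}
$$

Here $p_\pm$ are the bulk densities, and $\gamma$ and $\mu$ are the rates of release and absorption [3, 4, 8, 10].

Bressloff [9] connected these descriptions through two models of an RTP with diffusivity $D$. In model A the wall reverses an incoming particle, and in model B it leaves the velocity unchanged. For geometric thresholds, setting $D=0$ in the Kolmogorov equation of model A gives a non-sticky wall. Model B was linked to a sticky wall through its non-absorbing steady state, first computed in [15], and a formal boundary-layer analysis. General thresholds and enhanced stickiness were left open, and first passage times (FPTs) were calculated only for model A.

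The closest rigorous results concern no-flux walls. Berlyand et al [5] justified the bulk–wall decomposition proposed in [6] for active rods that always drift towards a flat wall. Albritton, Ohm and Yastrzhembskiy [1] proved time-dependent convergence for two-velocity models, which may be nonlinear. For compatible $W^{2,1}$ data they obtain the rate $D^{1-\vartheta}$ for any $\vartheta>0$, in the bounded Lipschitz norm and, in one of their two cases, in $L^1$ for a matched approximation. In both works the wall neither absorbs nor reorients the particle.

In this paper we prove a single approximation theorem for every wall that acts through the local time, and for any set of velocities bounded away from zero and infinity. It covers sample paths, FPTs and densities. In the linear no-flux case it gives the rate $D$ with no loss in the exponent. Its constants are independent of the wall, which allows us to classify the possible limits.

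The paper is organised as follows. Section 2 defines the class of walls and the associated non-diffusing particle. Section 3 derives the error bounds, which are collected in Theorem 1. The main tool is the Wiener–Hopf factorisation between Poisson times. Nguyen and Peralta [16] used this tool for the opposite limit, in which rapidly switching piecewise linear processes approach Markov-modulated Brownian motion. Section 4 classifies the limits of Robin walls (Theorem 2) and treats steady states, general thresholds and grazing velocities.

## 2. RTP with diffusion and a general wall

Let $X(t)\ge0$ be the position of the particle, with $X(0)=x_0>0$. Its internal state $\sigma(t)$ lies in a standard Borel space $\mathcal E$, and its velocity $w(\sigma)$ satisfies

$$
0<v\le|w(\sigma)|\le V<\infty .
$$

Tumbles occur at the times $T_1<T_2<\cdots$ of a Poisson process $N(t)$ of rate $\alpha$. At each tumble a new state is drawn from a kernel $\Pi(\sigma,\cdot)$. We set $T_0=0$ and call $[T_{n-1},T_n)$ the $n$th run. The *two-state RTP* has $w=\pm v$ and reverses at every tumble. The position obeys

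$$
dX=w(\sigma)\,dt+\sqrt{2D}\,dW+d\ell, \tag{2.1}
$$

where $W$ is a Wiener process independent of $N$, and $\ell$ is continuous, non-decreasing and increases only when $X=0$. The small parameter is

$$
\epsilon=\alpha D/v^2 .
$$

### 2.1. Wall rules and local time thresholds

Suppose that run $n$ starts in state $\sigma_n$. A *wall rule* assigns to the run a random path $\eta_n(r)=\eta(r;\sigma_n,U_n)\in\mathcal E$, $r\ge0$. Here $\eta$ is measurable and the $U_n$ are independent uniform variables. The state remains $\sigma_n$ until the particle first touches the wall. For the rest of the run it is

$$
\sigma(t)=\eta_n\big(\ell(t)-\ell(T_{n-1})\big). \tag{2.2}
$$

We assume only that $w(\eta_n(r))$ is a right-continuous step function with finitely many jumps on bounded intervals. Equation (2.1) is then solved by applying the Skorokhod reflection map between successive velocity jumps. The jumps cannot accumulate, because $\ell(t)\le Vt+\sqrt{2D}\max_{[0,t]}|W|$. The rule may depend on $D$ in any way, and $\sigma$ may carry a memory of earlier encounters.

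Absorption is represented by a set $\mathcal E_\dagger$ of states that can be entered only through the wall rule and cannot be left. The FPT is $\mathfrak T=\inf\{t:\sigma(t)\in\mathcal E_\dagger\}$. For convenience, the motion continues fictitiously after $\mathfrak T$.

The two models of [9] are included, with any distribution of the threshold $h$. In both, $w=vk$ with $k=\pm1$.

*Model A.* Take $\sigma=(k,L,h)$, where $L$ counts collisions. If $k=-1$ then $\eta\equiv(+1,L+1,h)$, and otherwise $\eta\equiv\sigma$. Absorption occurs when $L>h$. Instantaneous boundary switches of this kind also appear in queueing theory [14].

*Model B.* Take $\sigma=(k,\ell,h)$ and $\eta(r)=(k,\ell+r,h)$. Absorption occurs when $\ell>h$.

### 2.2. Robin walls and the forward Kolmogorov equation

For the two-state RTP, let $\eta$ be a Markov chain started from the current state. In state $k$ it reverses at rate $\beta_k$ and is absorbed at rate $\kappa_k$, both per unit local time. Apply Itô's formula to a test function $f_k(x)$ that vanishes on absorbed states. The coefficient of $d\ell$ is

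$$
f_k'(0)+\beta_k[f_{-k}(0)-f_k(0)]-\kappa_kf_k(0).
$$

Setting this to zero gives the backward boundary condition. Integration by parts gives the forward problem

$$
\partial_tp_k=-vk\,\partial_xp_k+D\,\partial_x^2p_k+\alpha(p_{-k}-p_k),\qquad x>0, \tag{2.3a}
$$

$$
vkp_k-D\,\partial_xp_k=D\big[\beta_{-k}p_{-k}-(\beta_k+\kappa_k)p_k\big],\qquad x=0. \tag{2.3b}
$$

We call this four-parameter family the *Robin walls*.

The boundary conditions given for model A in [9], with reactivity $\kappa_0\le v$, correspond to $\beta_-=(v-\kappa_0)/D$, $\kappa_-=\kappa_0/D$ and $\beta_+=\kappa_+=0$. They therefore describe reversal at a finite rate rather than instantaneous reversal. Our results cover both versions. Model B with an exponential threshold of mean $D/\kappa_0$ has $\beta_\pm=0$ and $\kappa_\pm=\kappa_0/D$. Its loss term is $-\kappa_0p_k$, whereas equation (3.28) of [9] has the total density in place of $p_k$.

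### 2.3. The effective non-diffusing particle

Given a wall rule, we define a particle $(\hat X,\hat\sigma)$ with the same initial condition, tumbling law and wall rule. All quantities associated with it carry a hat.

**(E1)** In the bulk, $d\hat X=w\,dt$. A contact begins when the particle reaches $x=0$.

**(E2)** During a contact the state is $\eta_n(r)$, where $r$ is the local time gained in the current run. While $w<0$, the particle rests at the wall and $dr=|w|\,dt$. While $w>0$, $r$ increases with no lapse of time, and the particle is released at rate $w/D$ per unit $r$. A released particle keeps its state until the next tumble.

**(E3)** Suppose that a resting particle tumbles from velocity $w_0<0$ to velocity $w$. If $w<0$, a new contact begins at once. If $w>0$, a new contact begins with probability $|w_0|/(|w_0|+w)$, and otherwise the particle is released directly.

The paths are piecewise linear, and $D$ enters only as a scale for the local time. Rule (E3) accounts for a particle that tumbles inside the boundary layer and diffuses back to the wall against its drift. The probability of this event does not vanish as $D\to0$.

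## 3. Derivation of the uniform error bounds

We first compare the two particles without regard to the durations of their runs, and then restore the time variable. We write $d_{TV}$ for total variation distance and $\|\cdot\|_1$ for the total variation norm. For a difference of probability laws, $\|\cdot\|_1=2d_{TV}$.

### 3.1. A single run

Define

$$
u(w)=\frac{|w|+\sqrt{w^2+4\alpha D}}2,\qquad
\theta(w)=\begin{cases}u/D,&w>0,\\ \alpha/u,&w<0,\end{cases}\qquad
\hat\theta(w)=\begin{cases}w/D,&w>0,\\ \alpha/|w|,&w<0.\end{cases}
$$

Since $u^2-|w|u=\alpha D$ and $u\ge v$, we have $0\le1-|w|/u\le\epsilon$. Hence

$$
|\theta-\hat\theta|\le\epsilon\max(\theta,\hat\theta). \tag{3.1}
$$

The Wiener–Hopf factorisation for Brownian motion states the following [13, chapter 6]. Let $Y(t)=wt+\sqrt{2D}\,W(t)$, and let $e$ be an independent exponential time of rate $\alpha$. Then the depth $R=-\min_{[0,e]}Y$ and the height $H=Y(e)+R$ are independent exponential variables, with rates $\theta(w)$ and $\theta(-w)$.

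Now fix the starting point $x$, the state $\sigma_n$ and the path $\eta_n$ of a run. Let $Y$ be the displacement produced by the first two terms of (2.1), and let $M=-\min Y$ be its running depth. The local time gained is $(M-x)^+$. The velocity is therefore a step function $\omega(M)$ of the depth, with $\omega(r)=w(\sigma_n)$ for $r<x$ and $\omega(r)=w(\eta_n(r-x))$ for $r\ge x$.

When $M$ reaches a jump of $\omega$, the process $Y$ is at its minimum. By the strong Markov property and the memoryless run length, it restarts there with the new drift. Applying the factorisation on each interval where $\omega$ is constant shows that the final depth and height have joint density

$$
\theta(\omega(r))\exp\Big(-\int_0^r\theta(\omega(r'))\,dr'\Big)\cdot\theta(-\omega(r))\,e^{-\theta(-\omega(r))\,y},\qquad r,y>0. \tag{3.2}
$$

Related calculations for drifts that depend on local time appear in [18].

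The run touches the wall if $R>x$. In that case the local time gained, $\Delta=R-x$, has hazard rate $\theta(w(\eta_n(r)))$. Given $\Delta$, the final position is exponential with rate $\theta(-w(\eta_n(\Delta)))$. If $R<x$, the final position is $x-R+H$.

The effective particle has the same structure. By (E2), the local time gained in a contact has hazard rate $\hat\theta(w(\eta_n(r)))$. If the final velocity $w$ is positive, the final position is exponential with rate $\hat\theta(-w)$. Otherwise it is zero.

### 3.2. Coupling the encounter histories

Define the *record* of run $n$ to be $Z_n=(\sigma_n,U_n,\Delta_n,y_n)$, where $\Delta_n$ is the local time gained. We set $y_n=X(T_n)$, except that $y_n=0$ if the run touches the wall and ends with negative velocity. Put $y_0=x_0$. The records $\hat Z_n$ are defined in the same way, and they determine the whole effective path.

Condition on $Z_1,\dots,Z_{n-1}$. If $y_{n-1}>0$, run $n$ starts at $y_{n-1}$. If $y_{n-1}=0$, then by (3.2) its starting point is exponential with rate $u_0/D$. Here $u_0=u(w_0)$, and $w_0<0$ is the final velocity of the previous run.

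Suppose that the first $n-1$ records of the two particles agree. We can then give them the same $(\sigma_n,U_n)$. To compare the laws of $(\Delta_n,y_n)$ we use two facts.

**(a)** Two laws whose hazard rates satisfy (3.1) are within $\epsilon$ in $d_{TV}$. To see this, realise both by thinning a Poisson process of intensity $\max(\theta,\hat\theta)$. Its first point is retained by both with probability at least $1-\epsilon$.

**(b)** Let $A$ be exponential with rate at most $\alpha/v$, and let $B\ge0$ be independent with mean at most $D/v$. Then $d_{TV}(A\pm B,A)\le\epsilon$. This holds because a fixed shift $c$ costs at most $\alpha|c|/v$.

Conditional on a contact, two applications of (a) show that the laws of $(\Delta_n,y_n)$ are within $2\epsilon$, *whatever the path $\eta_n$*. This is the source of the uniformity.

It remains to compare the coarse outcome of the run, which is either "contact" or the final position of a run without contact. Only the constant velocity $w=w(\sigma_n)$ matters here, so we can take $R$ and $H$ independent. Write $u=u(w)$.

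1. *Bulk start $x=y_{n-1}>0$ with $w>0$.* The outcome is $x+H-R$, except on the event $R\ge x$, whose probability is at most $e^{-vx/D}$. By (b) and (a), $H-R$ is within $2\epsilon$ of the effective displacement.

2. *Bulk start with $w<0$.* Let $F(r)$ equal "contact" for $r\ge x$ and $x-r$ otherwise. The effective outcome is $F(\hat R)$, with $\hat R$ exponential of rate $\alpha/|w|$. The diffusive outcome is $F(R-H)$ unless $x\le R<x+H$, which has probability at most $(\alpha/u)\mathbb EH\le\epsilon$. Since $d_{TV}(R-H,\hat R)\le2\epsilon$, the total is at most $3\epsilon$.

3. *Wall start $y_{n-1}=0$ with $w<0$.* The effective particle makes contact. The diffusing particle fails to do so with probability at most $(\alpha/u)\mathbb Ex\le\epsilon$, because $\mathbb Ex\le D/v$.

4. *Wall start with $w>0$.* The contact probability is $\mathbb P(R>x)=u_0/(u_0+u)$. The ratios $u/u_0$ and $w/|w_0|$ differ by at most $\epsilon$ times the larger of them, so this probability is within $\epsilon$ of the one in (E3). Given no contact, $x-R$ is exponential with rate $u_0/D$. By (b) and (a), $x-R+H$ is then within $2\epsilon$ of the effective final position.

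Set $\chi(x,\sigma)=e^{-vx/D}\,\mathbf 1\{x>0,\ w(\sigma)>0\}$. In every case the laws of the $n$th records are within

$$
5\epsilon+\chi(y_{n-1},\sigma_n).
$$

Couple the records maximally for as long as they agree, and independently afterwards. Then draw the diffusive path, together with $W$ and $N$, from its conditional law given its records.

Given the earlier effective records, $\hat y_n$ has density at most $2\alpha/v$ on $(0,\infty)$. The conditional mean of $\chi(\hat y_n,\hat\sigma_{n+1})$ is therefore at most $2\epsilon$. Let $\hat n\ge1$ be a stopping time for the effective records, or an integer variable independent of all the records. Summing over the first run at which the records disagree gives

$$
\mathbb P\big(Z_n\ne\hat Z_n\text{ for some }n\le\hat n\big)\le7\epsilon\,\mathbb E\hat n+\chi(x_0,\sigma_1). \tag{3.3}
$$

### 3.3. Sample paths and absorption times

Fix $t$ and put

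$$
\delta=\epsilon(1+\alpha t),\qquad \hat n=\hat N(t)+1,\qquad t^+=T_{N(t)+1}.
$$

In this subsection we assume $\delta\le1$. Let $\mathcal G_t$ be the event that the first $\hat n$ records agree. By (3.3), $\mathbb P(\mathcal G_t^c)\le7\delta+e^{-vx_0/D}$.

Dividing (2.1) by the velocity gives the clock identity

$$
t'+I(t')=\int_0^{t'}\frac{dX-d\ell}{w(\sigma)},\qquad I(t')=\sqrt{2D}\int_0^{t'}\frac{dW}{w(\sigma)}. \tag{3.4}
$$

Within a run the velocity changes only at $X=0$, so $\int dX/w$ vanishes between two visits to the wall in the same run. Consider a time that is a tumble, the first or last contact of a run, or the absorption time. At such a time the right-hand side of (3.4) is a sum of two kinds of term:

- Each free flight contributes its displacement divided by its velocity. A free flight is a run without contact, or the part of a run before the first contact or after the last.
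- Each contact contributes $-\int dr/w(\eta_n(r))$.

While the records agree, the corresponding time for the effective particle is given by the same sum with two changes. Each $X(T_n)$ is replaced by $y_n$, and the parts of the contact integrals with $w>0$ are omitted. Define

$$
m_n=X(T_n)-y_n+\int_0^{\Delta_n}\mathbf 1\{w(\eta_n(r))>0\}\,dr .
$$

Each $X(T_n)$ occurs in at most two terms. On $\mathcal G_t$, corresponding times in the first $n'=\min(\hat n,N(t)+1)$ runs therefore differ by at most

$$
\Xi=\max_{[0,t^+]}|I|+\frac2v\sum_{n\le N(t)+1}m_n .
$$

To bound $m_n$, condition on the past up to $T_{n-1}$, on $\eta_n$ and on a contact. Let $q$ be the probability that the run ends with positive velocity. By (3.2),

$$
\mathbb E\int_0^{\Delta_n}\mathbf 1\{w>0\}\,\theta(w)\,dr=q,\qquad \mathbb E[X(T_n)-y_n]\le(1-q)D/v .
$$

Since $\theta(w)\ge v/D$ for $w>0$, the conditional mean of $m_n$ is at most $D/v$. The event $n\le N(t)+1$ is decided at time $T_{n-1}$, so the sum in $\Xi$ has mean at most $(1+\alpha t)D/v$.

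The time $t^+$ is independent of $W$ and has mean $t+1/\alpha$. Doob's inequality, applied conditionally on $N$, gives $\mathbb E\max_{[0,t^+]}|I|\le2\sqrt{2\delta}/\alpha$. Let $\Omega$ be the range of $\sqrt{2D}\,W$ on $[0,t^+]$. The reflection principle gives $\mathbb E\Omega\le2v\sqrt{2\delta}/\alpha$. Thus

$$
\mathbb E\,\Xi\le5\sqrt\delta/\alpha,\qquad\mathbb E\,\Omega\le3v\sqrt\delta/\alpha. \tag{3.5}
$$

We now compare the paths on $\mathcal G_t$. Use the tumbles and the first and last contacts as knots. There are three observations.

- During a free flight, $X$ is a linear function plus $\sqrt{2D}\,W$. It therefore stays within $\Omega$ of its chord.
- Between the first and last contacts, $X$ consists of completed excursions with constant drift, and $0\le X\le\Omega$. For negative drift, compare $X$ with the start of the excursion. For positive drift, compare it with the end.
- At corresponding knots the two positions agree, except at the end of a run with $y_n=0$. There $X(T_n)\le\Omega$, since the drift has been negative since the last contact.

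The effective path is linear between knots. Interpolating linearly between corresponding knots gives a time change $t'\mapsto\hat t'$ with $|t'-\hat t'|\le\Xi$ and $|X(t')-\hat X(\hat t')|\le2\Omega$. As $\hat X$ is $V$-Lipschitz,

$$
|X(t')-\hat X(t')|\le2\Omega+V\Xi \tag{3.6}
$$

for $t'\le T_{n'}$.

If $T_{n'}<t'\le t$, then $\hat T_{n'}>t$. In this case

$$
|X(t')-X(T_{n'})|\le V(t'-T_{n'})+\Omega,\qquad |X(T_{n'})-\hat X(t')|\le\Omega+V(\hat T_{n'}-t').
$$

Adding the two bounds shows that (3.6) holds on all of $[0,t]$.

Finally, on $\mathcal G_t$,

$$
|\mathfrak T\wedge t-\hat{\mathfrak T}\wedge t|\le\Xi. \tag{3.7}
$$

Indeed, if absorption occurs in the first $n'$ runs, then $\mathfrak T$ and $\hat{\mathfrak T}$ are corresponding times. Otherwise both are at least $t-\Xi$, because one of $T_{n'}$ and $\hat T_{n'}$ exceeds $t$.

### 3.4. Probability densities and the boundary layer

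Let $J$ be the kernel that restores the boundary layer. It leaves $(x,\sigma)$ unchanged if $x>0$, and it spreads a resting particle over the density $(|w|/D)e^{-|w|x/D}$.

Let $e_s$ be an independent exponential time of rate $s$. Observing either particle at $e_s$ is equivalent to using runs of rate $\alpha+s$ and stopping after an independent geometric number of runs, with mean $(\alpha+s)/s$. Apply (3.3) with $\epsilon$ replaced by $(\alpha+s)D/v^2$. If the last record has $y=0$, the true position is exponential with rate $u/D$, and one more use of (a) replaces this rate by $|w|/D$. We obtain

$$
d_{TV}\Big(\mathrm{Law}\,(X,\sigma)(e_s),\ \big[\mathrm{Law}\,(\hat X,\hat\sigma)(e_s)\big]J\Big)\le\frac{8D(\alpha+s)^2}{v^2s}+\chi(x_0,\sigma_1). \tag{3.8}
$$

This bound also holds if the effective particle starts at rest and the diffusing particle starts from the layer given by $J$, since case 3 then applies to the first run. Because $\mathbb Ee^{-s\mathfrak T}=\mathbb P(\sigma(e_s)\in\mathcal E_\dagger)$, it controls the Laplace-transformed FPT density.

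To pass to fixed times we use a quantitative form of the Trotter–Kato argument [17, section 3.4]. Assume that $(X,\sigma)$ and $(\hat X,\hat\sigma)$ are time-homogeneous Markov processes. This holds for Robin walls. It also holds for models A and B with any threshold law, since $h$ is part of the state.

Let $P_t$ and $\hat P_t$ be the transition kernels, acting on measures from the right. Set

$$
G=\alpha\int_0^\infty e^{-\alpha t}P_t\,dt,\qquad \Lambda=JG-\hat GJ,\qquad E_t=JP_t-\hat P_tJ,
$$

with $\hat G$ defined in the same way as $G$. Equation (3.8) with $s=\alpha$ gives, for any finite signed measure $\nu$,

$$
\|\nu\Lambda\|_1\le2\int(32\epsilon+\chi)\,d|\nu|. \tag{3.9}
$$

We also have

$$
\hat GE_tG=\alpha\int_0^t\hat P_r\Lambda P_{t-r}\,dr ,
$$

because by Fubini's theorem both sides equal

$$
\alpha^2\int_0^\infty\!\!\int_0^\infty e^{-\alpha(a+b-t)}\big(\mathbf 1_{b>t}-\mathbf 1_{a>t}\big)\hat P_aJP_b\,da\,db .
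$$

The definitions imply $\hat GE_t=E_tG-\Lambda P_t+\hat P_t\Lambda$, and so

$$
\hat G^2E_t=\alpha\int_0^t\hat P_r\Lambda P_{t-r}\,dr-\hat G\Lambda P_t+\hat P_t\hat G\Lambda. \tag{3.10}
$$

An outgoing effective particle has speed at least $v$, so each run contributes at most $D/v^2$ to the time integral of $\chi$. It follows that $\hat G\chi\le2\epsilon$ and $\alpha\int_0^t\hat P_r\chi\,dr\le\delta$. Markov kernels are contractions in $\|\cdot\|_1$, so (3.9) and (3.10) give

$$
\|\nu\hat G^2E_t\|_1\le(64\epsilon\alpha t+2\delta+136\epsilon)\|\nu\|_1\le140\,\delta\,\|\nu\|_1. \tag{3.11}
$$

An initial law $\rho$ has the form $\nu\hat G^2$ whenever it lies in the domain of the square of the effective generator. This is the usual requirement of two derivatives together with compatibility at the wall.

For example, let $X(0)$ be independent of $\sigma(0)$, with density $p_0\in W^{2,1}$ and $p_0(0)=p_0'(0)=0$. A $W^{1,1}$ density that vanishes at the origin has mass $o(t)$ within distance $Vt$ of it. The generator therefore acts on such a density as the free operator $\mathbb L=-w\partial_x+\alpha(\Pi^*-1)$, where $\Pi^*$ is the action of $\Pi$ on measures. Applying this twice gives $\nu=(1-\mathbb L/\alpha)^2\rho$ for every wall, with

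$$
\|\nu\|_1\le9+6(V/\alpha)\|p_0'\|_1+(V/\alpha)^2\|p_0''\|_1. \tag{3.12}
$$

### 3.5. Summary and optimality

Equations (3.3), (3.5)–(3.8) and (3.11) prove the following result.

**Theorem 1.** *Take any $D>0$ and any wall rule, and let $\delta=\alpha D(1+\alpha t)/v^2$.*

*(i) If $\delta\le1$, the two particles can be coupled so that the event $\mathcal G_t$ of identical records satisfies $\mathbb P(\mathcal G_t^c)\le7\delta+e^{-vx_0/D}$, and*

$$
\mathbb E\Big[\max_{[0,t]}|X-\hat X|;\ \mathcal G_t\Big]\le\frac{11V}\alpha\sqrt\delta,\qquad
\mathbb E\big[|\mathfrak T\wedge t-\hat{\mathfrak T}\wedge t|;\ \mathcal G_t\big]\le\frac5\alpha\sqrt\delta .
$$

*(ii) For every $s>0$,*

$$
\big|\mathbb Ee^{-s\mathfrak T}-\mathbb Ee^{-s\hat{\mathfrak T}}\big|\le\frac{8D(\alpha+s)^2}{v^2s}+e^{-vx_0/D}. \tag{3.13}
$$

*(iii) Suppose that both processes are time-homogeneous Markov, and that the initial law $\rho=\nu\hat G^2$ has no mass at $x=0$. Then*

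$$
\|\rho P_t-\rho\hat P_tJ\|_1\le140\,\delta\,\|\nu\|_1 .
$$

None of the powers of $D$ can be improved. Take $w\equiv-v$, with absorption at first contact.

- The first run makes contact with probabilities $e^{-\alpha x_0/u}$ and $e^{-\alpha x_0/v}$, which differ at order $D$. With $\alpha$ replaced by $s$, these are also the two transforms in (ii).
- The quantities $\hat X(t)$ and $\hat{\mathfrak T}$ are deterministic, whereas $X(t)$ for $t<x_0/v$ and $\mathfrak T$ fluctuate on the scale $\sqrt D$.
- For smooth $p_0$ with compact support in $(vt,\infty)$, the left-hand side of (iii) equals $Dt\|p_0''\|_1+o(D)$.

## 4. Zero-diffusion limits and first passage times

Sections 4.1–4.3 concern the two-state RTP.

### 4.1. Classification of Robin walls

Consider a resting effective particle. By (E2) it is absorbed at rate $v\kappa_-$ and reversed by the wall at rate $v\beta_-$. It also tumbles at rate $\alpha$, and by (E3) half of these tumbles release it directly. It therefore enters a contact in the $(+)$ state at rate $\alpha/2+v\beta_-$.

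Such a contact takes no time. It ends in release, absorption or a return to rest, with probabilities proportional to $v/D$, $\kappa_+$ and $\beta_+$. The effective wall is thus the sticky wall (1.1), with

$$
\gamma_D=\frac\alpha2+\frac{(\alpha/2+v\beta_-)\,v}{v+D(\beta_++\kappa_+)},\qquad
\mu_D=v\kappa_-+\frac{(\alpha/2+v\beta_-)\,D\kappa_+}{v+D(\beta_++\kappa_+)}. \tag{4.1}
$$

Let $(\hat p_\pm,Q)$ be the non-diffusive solution with these rates. Theorem 1(iii) shows that the solution of (2.3) satisfies

$$
\|p_+-\hat p_+\|_{L^1}+\Big\|p_--\hat p_--Q(t)\frac vDe^{-vx/D}\Big\|_{L^1}\le140\,\delta\,\|\nu\|_1 \tag{4.2}
$$

for all values of $\beta_\pm$ and $\kappa_\pm$.

We say that a wall has *type* $(z,\tau)$ if it holds a non-diffusing RTP for an exponential time of mean $\tau\ge0$, then releases it with probability $z$ and otherwise absorbs it. The effective wall has type

$$
z_D=\frac{\gamma_D}{\gamma_D+\mu_D},\qquad\tau_D=\frac1{\gamma_D+\mu_D}. \tag{4.3}
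$$

Since $\gamma_D\ge\alpha/2$, this point lies in the compact triangle

$$
\mathcal K=\{(z,\tau):0\le\alpha\tau/2\le z\le1\}.
$$

For a wall of type $(z,\tau)$, consider the joint law of the stopped path and the absorption time. We regard it as a law on $C[0,\infty)\times[0,\infty]$, with locally uniform convergence of paths. To construct it, use a fixed sequence of bulk excursions, holding times $\tau\xi_i$ and release events $\{U_i'\le z\}$, where the $\xi_i$ are unit exponentials and the $U_i'$ are uniform. Only finitely many excursions occur in a bounded time, so the construction is almost surely continuous at each $(z,\tau)$.

The law also determines $(z,\tau)$. The first visit to the wall occurs almost surely, has mean duration $\tau$, and ends in release with probability $z$. The map from $\mathcal K$ to these laws is therefore a homeomorphism onto its image. By Theorem 1(i), the diffusive and effective laws have the same limit points as $D\to0$.

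It remains to see which points of $\mathcal K$ are reached. Given $\gamma>\alpha/2$ and $\mu\ge0$, choose

$$
\beta_-=\frac\gamma v,\qquad\beta_+=\frac{\alpha v}{D(\gamma-\alpha/2)},\qquad\kappa_-=\frac\mu v,\qquad\kappa_+=0 .
$$

Then (4.1) gives $(\gamma_D,\mu_D)=(\gamma,\mu)$ for every $D$. The corresponding types are dense in $\mathcal K$, and the remaining points are reached by letting $\gamma$ and $\mu$ vary with $D$. We have proved the following.

**Theorem 2.** *Fix $x_0>0$, and let $\beta_\pm,\kappa_\pm\ge0$ be arbitrary functions of $D$. The law of $(X(\cdot\wedge\mathfrak T),\mathfrak T)$ converges as $D\to0$ if and only if $(z_D,\tau_D)$ converges. The limit is the non-diffusing RTP with a wall of type $\lim(z_D,\tau_D)$. The set of types obtained in this way is exactly $\mathcal K$.*

The table gives some examples. Rates that are not listed are zero.

| Wall for $D>0$ | Rates | Limit $(z,\tau)$ |
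|---|---|---|
| Model A, Robin form | $\beta_-=(v-\kappa_0)/D$, $\kappa_-=\kappa_0/D$ | $(1-\kappa_0/v,\ 0)$ |
| Model B, threshold of fixed mean $1/\kappa$ | $\kappa_\pm=\kappa$ | $\big(\alpha/(\alpha+v\kappa),\ 1/(\alpha+v\kappa)\big)$ |
| Model B, fixed reactivity $\kappa_0>0$ | $\kappa_\pm=\kappa_0/D$ | $(0,\ 0)$ |
| Weak reorientation | $\beta_-=\beta$ | $\big(1,\ 1/(\alpha+v\beta)\big)$ |
| Recapture of outgoing particles | $D\beta_+\to\infty$ | $(1,\ 2/\alpha)$ |
| Absorption of outgoing particles only | $D\kappa_+\to\infty$ | $(1/2,\ 1/\alpha)$ |

Model B at fixed reactivity becomes totally absorbing, so a partially absorbing sticky limit requires $\kappa_0$ to be of order $D$. No Robin wall can lower the release rate below $\alpha/2$, because half of the particles that tumble in the boundary layer leave it without touching the wall again.

### 4.2. Steady state in an interval

An exact solution provides an independent check of the release rate in (4.1). Place mirror-image Robin walls with $\kappa_\pm=0$ at $x=\pm a$. Put $p=p_++p_-$ and $q=p_+-p_-$. The steady state satisfies $Dp'=vq$ and $D^2q''=c^2v^2q$, where $c=\sqrt{1+2\epsilon}$. By symmetry,

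$$
p(x)=C\Big[1+K\,\frac{\cosh(cvx/D)}{\cosh(cva/D)}\Big].
$$

With $b_\pm=D\beta_\pm/v$, condition (2.3b) at $x=-a$ reads

$$
p-(D/v)q'=b_-(p-q)-b_+(p+q).
$$

Writing $c_a=c\tanh(cva/D)=1+\epsilon+O(\epsilon^2)$, we find

$$
K=\frac{1+b_+-b_-}{2\epsilon+(c_a-1)b_++(c_a+1)b_-}. \tag{4.4}
$$

On the other hand, (4.1) gives

$$
\alpha\tau_D=\frac{2\epsilon(1+b_+)}{2\epsilon+\epsilon b_++2b_-}.
$$

Hence $2\epsilon K=\alpha\tau_D+O(\epsilon)$, uniformly in $b_\pm$. Each boundary layer carries mass $CK(D/v)(1+O(\epsilon))$. If $\tau_D\to\tau$, then

$$
p(x)\to\frac{1+\tfrac12v\tau\,[\delta(x-a)+\delta(x+a)]}{2a+v\tau}, \tag{4.5}
$$

where $\delta(\cdot)$ is the Dirac function. The steady states of models A and B in [9, 15] are the cases $\tau=0$ and $\tau=1/\alpha$.

### 4.3. FPT densities for general thresholds

Let $\lambda=\sqrt{s^2+2\alpha s}$ and $\varphi=\alpha/(\alpha+s+\lambda)$. For $D=0$, the time to reach the wall from $x_0$ has Laplace transform $e^{-\lambda x_0/v}$ in the $(-)$ state and $\varphi e^{-\lambda x_0/v}$ in the $(+)$ state [15]. In particular, each bulk excursion contributes a factor $\varphi$.

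Write $\tilde f(s)=\mathbb Ee^{-s\mathfrak T}$ for a diffusing particle that starts in the $(-)$ state. In the formulas below, $\simeq$ means that the error is at most the right-hand side of (3.13). For a start in the $(+)$ state, multiply each approximation by $\varphi$.

*Robin walls.* Summing a geometric series over visits to the effective wall gives

$$
\tilde f(s)\simeq\frac{1-z_D}{1+s\tau_D-z_D\varphi}\,e^{-\lambda x_0/v}. \tag{4.6}
$$

*Model A.* The effective particle is exactly the non-sticky encounter-based RTP of [7]. It is absorbed at collision number $h+1$, so

$$
\tilde f(s)\simeq\mathbb E[\varphi^h]\,e^{-\lambda x_0/v}. \tag{4.7}
$$

*Model B.* By Skorokhod's lemma, $\ell$ first exceeds $h$ when the unreflected path first passes below $-h$. Thus $\mathfrak T$ is the FPT from $x_0+h$ to a totally absorbing wall. Applying (3.13) to that wall and averaging over $h$ gives

$$
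\tilde f(s)\simeq\mathbb E[e^{-\lambda h/v}]\,e^{-\lambda x_0/v}. \tag{4.8}
$$

By the same lemma at $D=0$, the right-hand side is the transform for the sticky RTP of [8] with release rate $\alpha$, absorbed when its total resting time exceeds $h/v$.

*Instantaneous reversal with a threshold on $\ell$.* Each collision adds an exponential amount of mean $D/v$ to the effective local time. Given $h$, the number of collisions survived is therefore Poisson with mean $vh/D$, and

$$
\tilde f(s)\simeq\mathbb E\big[e^{-(1-\varphi)vh/D}\big]\,e^{-\lambda x_0/v}. \tag{4.9}
$$

Thus a continuous threshold of order $D$ becomes a discrete threshold with a mixed Poisson law.

The error in (4.7)–(4.9) is independent of the law of $h$, which may be heavy-tailed or depend on $D$.

### 4.4. Grazing velocities

Suppose now that $|w|$ is not bounded below. Choose $0<v\le V$, and replace $w$ by $v$ in the states where $|w|<v$. Let $g$ be the probability that the resulting effective particle enters such a state in a run that starts by time $t$. If it does not, then on $\mathcal G_t$ neither does the diffusing particle in those runs, so the replacement has no effect on them. Beyond those runs, section 3.3 used only $|w|\le V$. Theorem 1(i) therefore holds for the original diffusing particle, with $g$ added to the exceptional probability.

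As an example, take an isotropic RTP of speed $V$ in three dimensions, and let $X$ be its distance from a plane wall. Each freshly drawn normal velocity is uniform on $[-V,V]$. Suppose that the wall also redraws the direction, at rate $b/D$ per unit local time, with $b>0$ fixed.

By (E2), a velocity $w>0$ drawn by the wall leads to release with probability $w/(w+b)$. Each draw by the wall thus leads to release with probability at least

$$
q_b=\frac1{2V}\int_0^V\frac{w\,dw}{w+b}>0 .
$$

Wald's identity gives $g\le(1+\alpha t)(1+1/q_b)\,v/V$. With $v$ proportional to $D^{1/4}$, both the exceptional probability and the path error are $O(D^{1/4})$.

Each rest of the effective particle has mean at most $D/(bv)$, which tends to zero. The limit is therefore a non-sticky wall. It re-emits the particle at angle $\psi$ to the normal with density, per unit solid angle, proportional to

$$
\frac{\cos\psi}{\cos\psi+b/V}. \tag{4.10}
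$$

This law interpolates between uniform emission ($b\to0$) and Lambert's cosine law ($b\to\infty$), although the reorientation at the wall is isotropic for every $b$.

## 5. Conclusion

We have shown that a diffusing RTP on the half-line is approximated by an explicit non-diffusing particle, at optimal rates and uniformly over all walls that act through the local time. This determines every zero-diffusion limit of the two-state Robin problem. It also establishes the limits of models A and B for arbitrary thresholds. We close with three remarks.

(i) The approximation of absorption times extends to the enhanced stickiness proposed in [9]. Following Itô and McKean [12], add a delay $\int m(\sigma)\,d\ell$ to the clock of each particle, where $m\ge0$. The delay accumulated before absorption is a function of the records, so it is the same for both particles while the records agree. Hence (3.7) remains valid for the delayed absorption times. For a Robin wall with delay coefficient $m$ in the $(-)$ state only, $\tau_D$ becomes $(1+vm)\tau_D$. This removes the restriction $\alpha\tau\le2z$.

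(ii) The recontact rule (E3) has no effect on the motion at a no-flux wall. It contributes at leading order once the wall acts on outgoing particles at a rate of order $1/D$. In that regime the limiting rates (4.1) depend on the structure of the boundary layer.

(iii) The proof relies on a flat wall, Poissonian tumbling and independent particles. It does not cover the nonlinear models of [1], the rotational diffusion of [5], or curved boundaries. For two walls we have treated only the steady state.
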